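\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\nmExt}{\mathbf{nmExt}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\CB}{\mathbf{CB}}
\newcommand{\Adv}{\mathbf{Adv}}
\newcommand{\Chain}{\mathbf{Chain}}
\newcommand{\Share}{\mathtt{Share}}
\newcommand{\Rec}{\mathtt{Rec}}
\newcommand{\Seal}{\mathtt{Seal}}
\newcommand{\Open}{\mathtt{Open}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\pre}{\mathrm{pre}}
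\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Miss}{\mathrm{Miss}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Non-Malleability on the Forehead:\\ Extractors and Secret Sharing Against Arbitrary Overlapping Tampering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A secret sharing scheme is non-malleable if tampering with the shares either preserves the secret or replaces it with an unrelated value. The most permissive form of joint tampering lets every new share be computed from an arbitrary unauthorized set of old shares, however these sets overlap. For $k$-out-of-$k$ sharing this is the number-on-forehead model: each new share may depend on all the shares but one.

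The best explicit constructions for overlapping sets, by Goyal, Srinivasan and Zhu (EUROCRYPT 2021), need the sets to be \emph{cover-free}. This condition already fails for three parties in a ring, each of whom sees its own share and the next one.

We remove the condition. For all constants $k\ge2$ and $0<\gamma<1$ we construct an explicit non-malleable extractor for $k$ sources of length $N$ and min-entropy $N-N^{1-\gamma}$ that withstands arbitrary overlapping tampering. It outputs $N^{1-\gamma}$ bits with negligible error $2^{-2^{\Omega(\sqrt{\log N})}}$. From it we obtain efficient, information-theoretic non-malleable secret sharing against arbitrary overlapping unauthorized sets, for every constant threshold with any number of parties, and for every access structure on a constant number of parties. The construction uses collision resistance in a way similar to the compiler of Aggarwal, Chung and Obremski. Its main new ingredient is a correlation breaker made of hash chains.
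\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Non-malleable codes and extractors.}
Non-malleable codes, due to Dziembowski, Pietrzak and Wichs~\cite{DPW18}, guarantee that a tampered codeword decodes either to the original message or to an unrelated one. In the split-state model the codeword has two parts, and each is tampered without looking at the other. Cheraghchi and Guruswami~\cite{CG17} reduced the construction of such codes to that of non-malleable two-source extractors, which must satisfy
\[
\nmExt(X_1,X_2),\ \nmExt(f_1(X_1),f_2(X_2))\ \approx_\eps\ U_b,\ \nmExt(f_1(X_1),f_2(X_2))
\]
whenever the tampering has no fixed points. Explicit extractors of this kind were first given in~\cite{CGL16}, and their entropy requirement was lowered in~\cite{ACO23,Li23}.

\paragraph{Non-malleable secret sharing.}
Goyal and Kumar~\cite{GK18a} asked for the same guarantee in secret sharing. An adversary who sees an authorized set of shares can recover the secret and share a related one, so some restriction is needed. The simplest restriction is that each share is tampered on its own, and in this model general access structures have been realized~\cite{GK18b,ADN19}. Privacy, however, holds against every unauthorized coalition. One would like non-malleability to hold against the same coalitions.

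\paragraph{Joint tampering, and the known constructions.}
The threshold scheme of~\cite{GK18a} allows the reconstructing set to be split into two disjoint groups of different sizes, each tampered jointly. Finer partitions are studied in~\cite{BFO20}, and a restricted kind of overlap is allowed for $n$-out-of-$n$ sharing in~\cite{GK18b}.

The closest work to ours is that of Goyal, Srinivasan and Zhu~\cite{GSZ21}. In their \emph{overlapping joint tampering} model, the $j$-th tampered source is a function of the sources in a proper subset $D_j$. They construct multi-source non-malleable extractors and threshold schemes when the sets $D_j$ are \emph{cover-free}, which means that every source has a partner that never occurs in a set together with it. Their extractor works for sources of linear min-entropy and has error $2^{-N^{\Omega(1)}}$.

Kumar, Meka and Sahai~\cite{KMS19} allow overlapping coalitions to \emph{leak}, which is a different guarantee from allowing them to rewrite the shares. Chattopadhyay and Li~\cite{CL20} handle two-part split-state tampering followed by a linear map. The recent low-error extractors of~\cite{DG26,Li26,LZ26} concern two independent sources or affine sources. Table~\ref{table:main} compares the secret sharing results.

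\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Citation & Access structure & Sets seen by the tampering functions\\\hline
\cite{GK18b,ADN19} & general & single shares\\\hline
\cite{GK18a} & $t$-out-of-$n$ & two disjoint sets of different sizes\\\hline
\cite{GSZ21} & $t$-out-of-$n$ & overlapping, but cover-free\\\hline
This work & $t$-out-of-$n$, $t$ constant & \textbf{arbitrary} sets of fewer than $t$ shares\\\hline
This work & general, $n$ constant & \textbf{arbitrary} unauthorized sets\\\hline
This work & general & \textbf{arbitrary} unauthorized sets of constant size\\\hline
\end{tabular}
\caption{Explicit information-theoretic non-malleable secret sharing with negligible error. For general access structures, efficiency is relative to an underlying ordinary scheme.}
\label{table:main}
\end{table}

\paragraph{Arbitrary overlaps.}
Cover-freeness supplies two sources that are never seen together. Once the other sources are fixed, these two are tampered in the split-state model. The smallest example with no such pair is
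\[
x_1'=f_1(x_1,x_2),\qquad x_2'=f_2(x_2,x_3),\qquad x_3'=f_3(x_3,x_1)\;.
\]
Here the tampering functions have the views of the three players in the number-on-forehead model of communication~\cite{CFL83}. Non-malleable codes for this family exist by the probabilistic method~\cite{CG16}. To our knowledge no efficient construction with negligible error was known, even for this example.

\begin{question}\label{q:main}
Are there explicit non-malleable extractors and secret sharing schemes, with negligible error, in which every tampered source or share may depend on an arbitrary unauthorized set, with no restriction on the overlaps?
\end{question}

We answer the question affirmatively for every constant number of sources and every constant threshold. Our adversary is in fact stronger: the tampered string may be any bitwise \emph{sum} of functions of unauthorized sets. For instance, different bits of one share may be computed from different sets.

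\paragraph{What is not achieved.}
Our error is smaller than $2^{-\log^c N}$ for every constant $c$, but it does not reach $2^{-N^{\Omega(1)}}$, and our sources need min-entropy rate $1-o(1)$. On the cover-free subfamily,~\cite{GSZ21} remains better in both respects, and it also handles large thresholds. We show that for arbitrary overlaps, large thresholds run into a known barrier in communication complexity.

\paragraph{Origin of the ideas.}
Our use of collision resistance parallels the compiler of Aggarwal, Chung and Obremski~\cite{ACO23}, which feeds the output of a collision-resistant extractor into a non-malleable one, and whose analysis reveals a short prefix together with its tampered copy. Correlation breakers are due to Cohen~\cite{Coh16}, and their use with advice to~\cite{CGL16}. Cylinder intersections come from~\cite{BNS92}.

Our bound for hash chains combines Raz's high-moment method~\cite{Raz05} with the idea of Viola and Wigderson~\cite{VW09} of running many copies of a protocol that share one message. Spreading a long tag over many short ones is due to Dolev, Dwork and Naor~\cite{DDN00}, and making tags incomparable through message lengths is in the spirit of Pass and Rosen~\cite{PR05}. The use of small committees in secret sharing, and the link to number-on-forehead lower bounds, follow~\cite{KMS19}.

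\paragraph{Our Contributions and Roadmap of the Paper.}
\begin{itemize}
\item Section~\ref{sec:overview} explains the construction informally, and Section~\ref{sec:prelims} gives the definitions.
\item Section~\ref{sec:generic} is a generic compiler from correlation breakers to non-malleable extractors in our model.
\item Section~\ref{sec:chains} proves an exponentially small correlation bound for hash chains against one-way number-on-forehead protocols, and builds a family of chains none of which can be imitated by the others.
\item Section~\ref{sec:cb} combines these chains into a correlation breaker with long advice.
\item Section~\ref{sec:nmext} obtains the non-malleable extractor (Theorem~\ref{thm:nmext} and Corollary~\ref{cor:nmext}).
\item Consequences for secret sharing:
\begin{itemize}
\item Section~\ref{sec:nmss} turns any secret sharing scheme into one that is non-malleable against all overlapping unauthorized sets of size at most $p$ (Theorem~\ref{thm:nmss} and Corollary~\ref{cor:nmss}).
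\item Section~\ref{sec:barrier} shows that every $n$-out-of-$n$ scheme answering Question~\ref{q:main} gives a lower bound for $n$-player number-on-forehead protocols.
\end{itemize}
\end{itemize}

\section{Technical overview}\label{sec:overview}

\subsection{The Compiler}
The extractor of~\cite{ACO23} has the form $\mathbf{E}(Y,\mathbf{C}(X,Y_\ell))$, where $Y_\ell$ is a prefix of $Y$. Revealing $Y_\ell$ and its tampered copy makes the two arguments of $\mathbf{E}$ independently tampered. Collision resistance of $\mathbf{C}$ ensures that a change in $X$ reaches $\mathbf{E}$. Our extractor has a similar shape: we set
\[
\nmExt(x)=\CB(x,\Adv(x))\;.
\]
Here $\Adv(x)$ consists of a seed extracted from short prefixes of the sources, and a hash of $x$ under that seed. The outer function $\CB$ only needs to be secure when the advice changes. Three difficulties appear in our model.

\paragraph{Revealing does not restore independence.}
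A revealed value depends on overlapping sets of sources. Conditioning on it leaves a cylinder intersection, which need not be a product set. We therefore require every component to work inside all cylinder intersections.

\paragraph{The adversary may know something about the seed.}
The tampering functions together read all the prefixes. However, for a \emph{fixed} seed, the event that the hash collides is essentially a union of few cylinder intersections. The extracted seed is almost independent of every such event, and this gives collision resistance.

\paragraph{There is no outer extractor to start from.}
The alternating extraction behind known correlation breakers relies on independence being preserved under conditioning. Most of our work goes into a replacement for it.

\subsection{Hash Chains}
A chain applies polynomial hash functions one after another, with keys taken from the sources in rotation. Consider a protocol with one message per level, in which the $i$-th message may depend on every key except the $i$-th. We show that such a protocol has exponentially small correlation with the output of the chain, even when its messages are much longer than the hash values.

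A chain computed on tampered sources can be evaluated by number-on-forehead players. It therefore suffices to fit their messages into the levels of the honest chain. This must be impossible when the two chains have the same shape, and we design shapes for which it is possible in all other cases.

We use three kinds of blocks. \emph{Short} and \emph{long} blocks have few levels and large keys. \emph{Separators} have many levels and small keys. An honest separator has enough levels to follow a tampered short or long block step by step. An honest short block tolerates messages long enough to announce everything a tampered separator will use. When the blocks alternate, the players thus stay exactly one block behind the honest chain. If an honest long block meets a tampered short one, they have time for two additional blocks. From then on they are ahead, and they finish first.

Chains with $O(\log\kappa)$ blocks give $2\kappa$ pairwise incomparable shapes, and a sum of $\kappa$ chains handles $\kappa$ bits of advice. Each level multiplies the key length by $\mathrm{poly}(\kappa)$. This overhead of $2^{O(\log^2\kappa)}$ is what determines our error.

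\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and Hashing}
Logarithms are to base $2$, and addition of strings is bitwise XOR. We write $U_b$ for the uniform distribution on $\bit^b$, and $X\approx_\eps Y$ if the statistical distance of $X$ and $Y$ is at most $\eps$. We identify $\bF_{2^\ell}$ with $\bit^\ell$ linearly. Such a representation can be found deterministically in time $\mathrm{poly}(\ell)$~\cite{Sho90}. \emph{Linear} and \emph{affine} always refer to $\bF_2$, and \emph{explicit} means computable in time polynomial in the input length.

For a string $w$, pad it with zeros and split it into $w_1,w_2,\ldots\in\bF_{2^\lambda}$. For $a\in\bF_{2^\lambda}$ put $h_a(w)=\sum_{i\ge1}w_ia^i$. Counting roots gives the following.

\begin{lemma}\label{lem:hash}
For each $a$, the map $h_a$ is linear. If $w\in\bit^n$ is nonzero and $\beta\in\bF_{2^\lambda}$, then $h_a(w)=\beta$ for at most $n$ values of $a$.
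\end{lemma}

\subsection{Forehead Maps and Cylinder Intersections}
Throughout, $k\ge2$ and $\cX=(\bit^N)^k$. The coordinates of $x=(x_1,\ldots,x_k)\in\cX$ are called \emph{sources}. A function \emph{ignores} source $j$ if it does not depend on $x_j$.

\begin{definition}
A function $g:\cX\to\bit^c$ is a \emph{forehead map} if $g=g_1+\cdots+g_k$, where $g_j$ ignores source $j$. A set $C\subseteq\cX$ is a \emph{cylinder intersection} if $C=C_1\cap\cdots\cap C_k$, where the indicator of $C_j$ ignores source $j$.
\end{definition}

We use the following immediate facts freely. The identity is a forehead map. Sums and concatenations of forehead maps are forehead maps, and so is a forehead map followed by an affine map. Product sets are cylinder intersections, and so are intersections of cylinder intersections. Both notions are preserved when some bits of the sources are fixed.

Our tampering functions are the forehead maps $f:\cX\to\cX$. They include \emph{overlapping joint tampering}, in which each tampered source is a function that ignores at least one source.

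\begin{lemma}\label{lem:partition}
If $g:\cX\to\bit^c$ is a forehead map, then $\cX$ can be partitioned into at most $2^{kc}$ cylinder intersections, on each of which $g$ is constant.
\end{lemma}
\begin{proof}
Partition according to the value of $(g_1(x),\ldots,g_k(x))$.
\end{proof}

\subsection{Correlation Breakers and Extractors}
Unless stated otherwise, $X$ is uniform on $\cX$. Inside a probability, a set $C\subseteq\cX$ stands for the event $X\in C$.

\begin{definition}[Correlation breaker with advice]\label{def:cb}
A function $\CB:\cX\times\bit^\kappa\to\bit^b$ is a \emph{correlation breaker} with error $\delta$ if for all $\tau\ne\tau'$, forehead maps $f:\cX\to\cX$, cylinder intersections $C$, $y\in\bit^b$ and $A\subseteq\bit^b$,
\[
\Big|\Pr[\CB(X,\tau)=y,\ \CB(f(X),\tau')\in A,\ C]-2^{-b}\Pr[\CB(f(X),\tau')\in A,\ C]\Big|\le\delta\;.
\]
\end{definition}

Taking $A=\bit^b$ shows that, for every $\tau$,
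\begin{equation}\label{eq:cyl}
\big|\Pr[\CB(X,\tau)=y,\ C]-2^{-b}\Pr[C]\big|\le\delta\;.
\end{equation}
A correlation breaker also works for longer sources by ignoring the extra bits, as one sees by fixing those bits.

\begin{definition}[Non-malleable extractor]\label{def:nm}
Let $\nmExt:\cX\to\bit^b$ and $Y=\nmExt(X)$. For $f:\cX\to\cX$, let $Y_f=\same$ if $f(X)=X$, and $Y_f=\nmExt(f(X))$ otherwise. We call $\nmExt$ \emph{$(\Delta,\eps)$-non-malleable} if for all forehead maps $f$, cylinder intersections $C$, $y\in\bit^b$ and $A\subseteq\bit^b\cup\{\same\}$,
\[
\Big|2^b\Pr[Y=y,\ Y_f\in A,\ C]-\Pr[Y_f\in A,\ C]\Big|\le\eps\big(\Pr[C]+2^{-\Delta}\big)\;.
\]
\end{definition}

This definition controls each output $y$ separately, which secret sharing will need. It implies the usual one.

\begin{lemma}\label{lem:standard}
Let $\nmExt$ be $(\Delta,\eps)$-non-malleable, and let $X$ consist of $k$ independent sources, each of min-entropy at least $N-\lfloor\Delta/k\rfloor$. Then $(Y,Y_f)\approx_{2\eps}(U_b,Y_f)$ for every forehead map $f$, where $U_b$ is independent of $X$.
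\end{lemma}
\begin{proof}
Each source is a convex combination of flat sources of the same min-entropy. We may therefore assume that $X$ is uniform on a product set $C$ of density at least $2^{-\Delta}$. Dividing the inequality in Definition~\ref{def:nm} by $2^b$ times this density gives $|\Pr[Y=y,Y_f\in A]-2^{-b}\Pr[Y_f\in A]|\le2\eps2^{-b}$. Given any set of pairs, apply this to its section $A=A_y$ at $y$, and sum over $y$.
\end{proof}

\section{A Generic Construction of a Multi-Source Non-Malleable Extractor}\label{sec:generic}

This section gives a number-on-forehead compiler similar in shape to that of~\cite{ACO23}.

\begin{theorem}\label{thm:compiler}
Let $\Delta,b,\lambda\ge1$ and $1\le\sigma\le N$ be integers, and put
\[
c=\Delta+b+\lambda,\qquad \Lambda_0=(k+1)(c+\lambda),\qquad \Lambda=k(2k\sigma+2\lambda+c)+c\;.
\]
Suppose we are given
\begin{itemize}
\item an explicit $\Ext:(\bit^\sigma)^k\to\bF_{2^\lambda}$ such that $|\Pr[\Ext(V)=a,\ V\in C]-2^{-\lambda}\Pr[V\in C]|\le2^{-\Lambda_0}$ for uniform $V$, all $a$, and all cylinder intersections $C$;
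\item an explicit correlation breaker $\CB:\cX\times\bit^{2\lambda}\to\bit^b$ with error $2^{-\Lambda}$.
\end{itemize}
Then there is an explicit $(\Delta,\,3kN2^{-\lambda})$-non-malleable extractor $\nmExt:\cX\to\bit^b$.
\end{theorem}

\begin{proof}
Let $x^\pre$ be the tuple of the $\sigma$-bit prefixes of the sources. Define
\[
a(x)=\Ext(x^\pre),\qquad \Adv(x)=\big(a(x),\,h_{a(x)}(x)\big),\qquad \nmExt(x)=\CB(x,\Adv(x))\;.
\]
Fix $f,C,y,A$ as in Definition~\ref{def:nm}, and let $g(x)=f(x)+x$, which is a forehead map. A random linear map with $c$ output bits sends a given nonzero vector to zero with probability $2^{-c}$. Hence we can fix such a map $\cL$ for which
\[
\Miss=\{x: g(x)\ne0,\ \cL(g(x))=0\}
\]
has probability at most $2^{-c}$. The map $\cL$ is used only in the analysis. Let
\[
\Coll=\{x:\Adv(f(x))=\Adv(x),\ \cL(g(x))\ne0\}\;.
\]

\paragraph{Collision resistance.}
\begin{claim}\label{clm:coll}
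$\Pr[\Coll\cap C]\le kN2^{-\lambda}\Pr[C]+2^{-c}$.
\end{claim}
\begin{proof}
For $a\in\bF_{2^\lambda}$ let $E_a=\{x:\cL(g(x))\ne0,\ h_a(g(x))=0\}$. If $x\in\Coll$, then $x$ and $f(x)$ have the same seed and the same hash, so $x\in E_{a(x)}$ by linearity.

For fixed $a$, the map $x\mapsto(\cL(g(x)),h_a(g(x)))$ is a forehead map with $c+\lambda$ output bits. By Lemma~\ref{lem:partition}, $E_a\cap C$ is a disjoint union of at most $2^{k(c+\lambda)}$ cylinder intersections. Apply the hypothesis on $\Ext$ to each of them, after fixing the bits outside the prefixes. This gives
\[
\Pr[a(X)=a,\ E_a\cap C]\le2^{-\lambda}\Pr[E_a\cap C]+2^{k(c+\lambda)-\Lambda_0}\;.
\]
Now sum over $a$. By Lemma~\ref{lem:hash} each $x$ lies in at most $kN$ of the sets $E_a$, and $\lambda+k(c+\lambda)-\Lambda_0=-c$.
\end{proof}

\paragraph{Revealing the prefixes.}
\begin{claim}\label{clm:cells}
$\cX$ has a partition into at most $2^{\Lambda-c}$ cylinder intersections, on each of which $\Adv(x)$, $\Adv(f(x))$ and $\cL(g(x))$ are constant.
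\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:partition} to $(x^\pre,f(x)^\pre,\cL(g(x)))$, which has $2k\sigma+c$ bits. On each cell, the seeds $a=a(x)$ and $a'=a(f(x))$ are constant. Refine the cell by applying the lemma to $(h_a(x),h_{a'}(f(x)))$, which has $2\lambda$ bits.
\end{proof}

Let $Z=\same$ if $\Adv(f(X))=\Adv(X)$, and $Z=\nmExt(f(X))$ otherwise. Put $\theta=2^{b-c}=2^{-\Delta-\lambda}$.

\begin{claim}\label{clm:balanced}
If $G$ is either of the events $\{Z\in A\}$ and $\Coll$, then $\big|2^b\Pr[Y=y,\ G,\ C]-\Pr[G,\ C]\big|\le\theta$.
\end{claim}
\begin{proof}
Take a cell $P$ from Claim~\ref{clm:cells}, with advice $\tau$ and tampered advice $\tau'$. On $P$ we have $Y=\CB(X,\tau)$. Either $G$ holds on all of $P$, or it holds nowhere on $P$, or $\tau\ne\tau'$ and $G$ agrees on $P$ with the event $\CB(f(X),\tau')\in A$. By~\eqref{eq:cyl} or Definition~\ref{def:cb}, applied to $P\cap C$, the cell contributes at most $2^{b-\Lambda}$. There are at most $2^{\Lambda-c}$ cells.
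\end{proof}

The variables $Y_f$ and $Z$ differ only when $f(X)\ne X$ and the advice is unchanged, and this implies $X\in\Coll\cup\Miss$. Using both parts of Claim~\ref{clm:balanced}, and then Claim~\ref{clm:coll},
\begin{align*}
\big|2^b\Pr[Y=y,Y_f\in A,C]-\Pr[Y_f\in A,C]\big|
&\le\theta+2^b\Pr[Y=y,\Coll\cap C]+\Pr[\Coll\cap C]+(2^b+1)\Pr[\Miss]\\
&\le4\theta+2\Pr[\Coll\cap C]\\
&\le6\cdot2^{-\lambda}2^{-\Delta}+2kN2^{-\lambda}\Pr[C]\;.
\end{align*}
Since $3kN\ge6$, the theorem follows.
\end{proof}

\section{Hash Chains}\label{sec:chains}

Let $\bF=\bF_q$ with $q=2^\ell$. Throughout this section, $\chi:\bF\to\{\pm1\}$ is an arbitrary nontrivial additive character.

\subsection{A Correlation Bound for One-Way Protocols}

\begin{definition}[Chain]
A \emph{layout} consists of levels $1,\ldots,d$, a partition of the levels into intervals called \emph{blocks}, and an even integer $r_i\ge2$ for each level $i$. Let $K=r_1\cdots r_d$, and let $D_i$ be the product of the $r_h$ over the block containing $i$. The \emph{key} of level $i$ is a polynomial $P_i\in\bF[E,V]$ of degree less than $K$ in $E$ and less than $D_i$ in $V$.

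The computation starts in the \emph{state} $(0,0)\in\bF^2$. In state $(e,v)$, level $i$ computes $v'=P_i(e,v)$. It moves to $(v',0)$ if $i$ is the last level of its block, and to $(e,v')$ otherwise. The value computed at level $d$ is $\Chain(P_1,\ldots,P_d)$.
\end{definition}

The first coordinate $e$ stays fixed throughout a block. Given $e$, the block therefore uses only the univariate polynomials $P_i(e,V)$, which can be far smaller than the keys.

\begin{definition}[Protocol]
A \emph{$(c_1,\ldots,c_d)$-protocol} sends messages $\mu_1,\ldots,\mu_d$. The message $\mu_i\in\bit^{c_i}$ is a function of $\mu_1,\ldots,\mu_{i-1}$ and of the keys $P_h$ with $h\ne i$. The \emph{output} of the protocol is a function of the messages, with values in $[-1,1]$.
\end{definition}

\begin{theorem}\label{thm:chain}
Let the keys be independent and uniform, and let $\Psi$ be the output of a $(c_1,\ldots,c_d)$-protocol. Then
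\[
\big|\bE[\chi(\Chain(P_1,\ldots,P_d))\,\Psi]\big|\le2^{\sum_ic_i/r_i}\cdot d\sqrt{K/q}\;.
\]
\end{theorem}

\begin{proof}
Let $\eta=\sqrt{K/q}$ and $M_i=r_1\cdots r_{i-1}$. Let $m_i$ be the product of the $r_h$ over the levels $h<i$ in the block of $i$. Empty products are $1$, and $0^0=1$. Call a set $Q$ of states \emph{$i$-admissible} if $|Q|\le M_i$ and each first coordinate occurs in at most $m_i$ of its elements.

\begin{claim}\label{clm:indep}
If $Q$ is $i$-admissible, then the values $P_i(z)$, $z\in Q$, are independent and uniform.
\end{claim}
\begin{proof}
At most $K$ first coordinates $e$ occur in $Q$. By interpolation in $E$, the corresponding polynomials $P_i(e,V)$ are independent and uniform of degree less than $D_i$. Each is evaluated at no more than $m_i\le D_i$ distinct points.
\end{proof}

\begin{claim}\label{clm:odd}
Let $v_1,\ldots,v_n\in\bF$ be independent and uniform, with $n\le K$. Let $z_1,\ldots,z_n$ be random states such that $z_a=z_{a'}$ implies $v_a=v_{a'}$. Let $Q'$ be the set of states that occur an odd number of times in this list. Then $\bE[\rho^{|Q'|}]\le(\rho+\eta)^n$ for every $\rho\ge0$.
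\end{claim}
\begin{proof}
In every outcome we can pair up indices with equal states so that exactly $|Q'|$ indices stay unpaired. Thus $\rho^{|Q'|}$ is at most the sum of $\rho^{n-2j}$ over all $j$ and all systems of $j$ disjoint pairs whose $v$-values agree within each pair. There are at most $\binom n{2j}n^j$ systems of $j$ disjoint pairs, and each has agreeing values with probability $q^{-j}$. So the expectation is at most $\sum_j\binom n{2j}\eta^{2j}\rho^{n-2j}\le(\rho+\eta)^n$.
\end{proof}

Let $\out_i(z)$ be the result of running levels $i,\ldots,d$ from state $z$. Put
\[
\beta_i=2^{\sum_{h=i}^{d-1}c_h/r_h},\qquad\rho_i=(d-i)\eta\;.
\]
The theorem follows from the case $i=1$, $Q=\{(0,0)\}$ of the next claim.

\begin{claim}\label{clm:induction}
Let $Q$ be $i$-admissible, and let $\Psi$ be the output of an $(M_ic_i,\ldots,M_ic_d)$-protocol on the keys $P_i,\ldots,P_d$. Then
\[
\Big|\bE\Big[\Psi\prod_{z\in Q}\chi(\out_i(z))\Big]\Big|\le\beta_i^{M_i}\rho_i^{|Q|}\;.
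\]
\end{claim}
\begin{proof}
We use downward induction on $i$. For $i=d$ the protocol does not depend on $P_d$. By Claim~\ref{clm:indep} the expectation is $0$ unless $Q$ is empty, in which case the bound is $1$.

Let $i<d$, and write $r=r_i$, $M=M_i$ and $W=(P_{i+1},\ldots,P_d)$. The first message is a function $\mu(W)$. For a string $\mu\in\bit^{Mc_i}$, let $\Psi_\mu(P_i,W)$ be the output of the protocol when its first message is replaced by $\mu$. Define
\[
\Phi(W,\mu)=\bE_{P_i}\Big[\Psi_\mu(P_i,W)\prod_{z\in Q}\chi(\out_i(z))\Big]\;.
\]
The expectation to be bounded is $\alpha=\bE_W[\Phi(W,\mu(W))]$. Since $r$ is even, Jensen's inequality and nonnegativity give
\begin{equation}\label{eq:moment}
\alpha^r\le\bE_W\big[\Phi(W,\mu(W))^r\big]\le\sum_{\mu\in\bit^{Mc_i}}\bE_W\big[\Phi(W,\mu)^r\big]\;.
\end{equation}

Fix $\mu$, and expand the $r$-th power using independent copies $P^1,\ldots,P^r$ of $P_i$. Applying level $i$ with each copy to each $z\in Q$ produces a list of $r|Q|$ states. Let $Q'$ be the set of those that occur an odd number of times. Since $\chi^2=1$,
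\[
\bE_W\big[\Phi(W,\mu)^r\big]=\bE_{P^1,\ldots,P^r}\,\bE_W\Big[\prod_{j=1}^r\Psi_\mu(P^j,W)\prod_{z\in Q'}\chi(\out_{i+1}(z))\Big]\;.
\]

Now fix $P^1,\ldots,P^r$. The set $Q'$ is $(i+1)$-admissible. Indeed, $|Q'|\le rM=M_{i+1}$. If level $i$ does not end a block, each first coordinate occurs at most $rm_i=m_{i+1}$ times. If it does, all second coordinates are $0$, so each first coordinate occurs at most once.

Running the $r$ remaining protocols side by side shows that $\prod_j\Psi_\mu(P^j,W)$ is the output of an $(M_{i+1}c_{i+1},\ldots,M_{i+1}c_d)$-protocol on $W$. By induction, the inner expectation is at most $\beta_{i+1}^{rM}\rho_{i+1}^{|Q'|}$.

By Claim~\ref{clm:indep}, the $r|Q|\le K$ values $P^j(z)$ are independent and uniform. Equal new states come from equal values, so Claim~\ref{clm:odd} applies. With~\eqref{eq:moment} we get
\[
\alpha^r\le2^{Mc_i}\,\beta_{i+1}^{rM}\,(\rho_{i+1}+\eta)^{r|Q|}=\big(\beta_i^M\rho_i^{|Q|}\big)^r\;.\qedhere
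\]
\end{proof}
This completes the proof of the theorem.
\end{proof}

\subsection{A Family of Incomparable Chains}\label{sec:family}

Fix $k\ge2$ and integers $L,\kappa\ge1$. A \emph{sweep} is a run of $k$ consecutive levels, of which the $j$-th is \emph{owned} by source $j$. Set
\[
\zeta=k^2(k+2),\qquad d_0=Lk(k+1)(k+2),\qquad r=8\kappa d_0,\qquad \omega=\zeta r^\zeta,\qquad R=2r\omega\;.
\]
We use three kinds of blocks.
\begin{itemize}
\item A \emph{short} block has one sweep, and $r_i=R$ at every level.
\item A \emph{long} block has $k+2$ sweeps, and $r_i=R$ at every level.
\item A \emph{separator} has $k(k+2)$ sweeps, hence $\zeta$ levels, and $r_i=r$ at every level.
\end{itemize}
A word $u\in\bit^L$ defines the layout
\[
\sB_1\,\sS_1\,\sB_2\,\sS_2\cdots\sB_L\,\sS_L\;,
\]
where each $\sS_h$ is a separator, and $\sB_h$ is long if $u_h=1$ and short if $u_h=0$. This layout has at most $d_0$ levels, and its parameter $K$ is at most
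\begin{equation}\label{eq:K0}
K_0=R^{Lk(k+2)}\,r^{L\zeta}=2^{O(Lk^5\log(kL\kappa))}\;.
\end{equation}

Let $N_1=d_0K_0^2\ell$. We define $\Chain_u:(\bit^{N_1})^k\to\bF$ by reading the coefficients of each key from the source that owns its level. Different coefficients use disjoint bits, and leftover bits are ignored.

\begin{theorem}\label{thm:family}
Suppose $\ell\ge4\log(d_0^2K_0)$, and let $\cX=(\bit^{N_1})^k$. Let $u,u^1,\ldots,u^\kappa\in\bit^L$ be such that for every $a\in[\kappa]$ there is a position $i$ with $u_i=1$ and $u^a_i=0$. Then for all forehead maps $g^1,\ldots,g^\kappa:\cX\to\cX$, cylinder intersections $C$, and functions $\psi:\bF^\kappa\to[-1,1]$,
\[
\Big|\bE\Big[\chi(\Chain_u(X))\cdot\psi\big(\Chain_{u^1}(g^1(X)),\ldots,\Chain_{u^\kappa}(g^\kappa(X))\big)\cdot\mathbf 1_C(X)\Big]\Big|\le q^{-1/4}\;.
\]
\end{theorem}

\begin{proof}
Fix the bits of $X$ that $\Chain_u$ ignores. What remains is a tuple of independent uniform keys for the layout of $u$, which we call the \emph{honest} layout. We design a protocol for this layout that learns $\mathbf 1_C(X)$ and the values of all $\kappa$ tampered chains.

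\paragraph{One sweep answers one linear query.}
Let $g=g_1+\cdots+g_k$ be one of the maps $g^a$. Let $\cL$ be a linear map with $c$ output bits, determined by the messages of earlier sweeps. At the level of the current sweep owned by source $j$, send $\cL(g_j(X))$. This is allowed, because $g_j$ ignores source $j$ and hence the key of that level. The $k$ messages add up to $\cL(g(X))$, at a cost of $c$ bits per level.

Consequently, once the state in which a tampered block starts is known, the block can be evaluated in the following ways.
\begin{itemize}
\item \emph{Step by step.} The value of a tampered key at a known state is a linear function of $g(X)$. A block with $n$ levels can thus be evaluated in $n$ honest sweeps, at a cost of $\ell$ bits per level. This takes $k$ sweeps for a short block and $k(k+2)$ sweeps for a long one.
\item \emph{At once.} Let a tampered separator start in state $(e,0)$. Its result is determined by the $\zeta$ polynomials $P'_i(e,V)$, where the $P_i'$ are its keys. These have $\omega$ coefficients in total, each a linear function of $g(X)$. The separator can thus be evaluated in one honest sweep, at a cost of $\omega\ell$ bits per level.
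\end{itemize}

\paragraph{The schedule.}
Fix $a$, and let $\sB'_1\sS'_1\cdots\sB'_L\sS'_L$ be the layout of $u^a$. Choose $i$ such that $\sB_i$ is long and $\sB'_i$ is short. The table shows where in the honest layout each tampered block is evaluated.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & $\sB'_h$, step by step & $\sS'_h$, at once\\\hline
$h<i$ & in $\sS_h$ & in the first sweep of $\sB_{h+1}$\\\hline
$h=i$ & in sweeps $2,\ldots,k+1$ of $\sB_i$ & in sweep $k+2$ of $\sB_i$\\\hline
$h>i$ & in $\sS_{h-1}$ & in the first sweep of $\sB_h$\\\hline
\end{tabular}
\end{center}
An honest separator has $k(k+2)$ sweeps, so each block fits in its place. The tampered blocks are evaluated in their correct order, and no sweep is used twice. Honest separators host only step-by-step evaluations.

We run these schedules for all $a\in[\kappa]$ side by side. In addition, in the first sweep of $\sB_1$, the level owned by source $j$ announces whether $X\in C_j$, where $C=\bigcap_jC_j$.

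\paragraph{The cost.}
A level of a separator carries at most $\kappa\ell$ bits and has parameter $r$. Any other level carries at most $\kappa\omega\ell+1\le2\kappa\omega\ell$ bits and has parameter $R=2r\omega$. In both cases the ratio is at most $\kappa\ell/r=\ell/(8d_0)$. The ratios therefore sum to at most $\ell/8$, and Theorem~\ref{thm:chain} bounds the correlation by
\[
q^{1/8}\cdot d_0\sqrt{K_0/q}\le q^{1/8}\cdot q^{1/8}\cdot q^{-1/2}=q^{-1/4}\;.\qedhere
\]
\end{proof}

\section{A Correlation Breaker With Advice}\label{sec:cb}

\begin{theorem}\label{thm:cb}
For all integers $k,\kappa\ge2$ and $1\le b\le\Lambda$, there is an explicit correlation breaker $\CB:(\bit^N)^k\times\bit^\kappa\to\bit^b$ with error $2^{-\Lambda}$, where
\[
\Lambda\le N\le\Lambda\cdot2^{O(k^5\log^2(k\kappa))}\;.
\]
\end{theorem}

\begin{proof}
Let $L=2\lceil\log(2\kappa)\rceil$. Give each pair $(i,\beta)\in[\kappa]\times\bit$ its own string of $L/2$ bits, and let $u(i,\beta)$ be that string followed by its complement. These words are distinct and have the same weight. Hence, for any two of them, there is a position where the first is $1$ and the second is $0$.

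Use the chains of Section~\ref{sec:family} with $\ell=4\Lambda+4\lceil\log(d_0^2K_0)\rceil$, and let $N=\kappa N_1$. The bounds on $N$ follow from~\eqref{eq:K0}. Cut every source into $\kappa$ segments of length $N_1$, and let $x^{(i)}$ be the tuple of the $i$-th segments. With $\pi:\bF\to\bit^b$ denoting the projection to the first $b$ bits, define
\[
\CB(x,\tau)=\pi\Big(\sum_{i=1}^\kappa\Chain_{u(i,\tau_i)}(x^{(i)})\Big)\;.
\]
This only evaluates polynomials whose coefficients are listed in $x$, so it is explicit.

Fix $\tau\ne\tau'$, $f$, $C$, $y$ and $A$. Let $I$ be the indicator of the event that $\CB(f(X),\tau')\in A$ and $X\in C$. By Fourier expansion, the difference in Definition~\ref{def:cb} is
\[
2^{-b}\sum_{\alpha\in\bit^b\setminus\{0\}}(-1)^{\langle\alpha,y\rangle}\,\bE\big[(-1)^{\langle\alpha,\CB(X,\tau)\rangle}I\big]\;.
\]
It suffices to bound each expectation by $q^{-1/4}\le2^{-\Lambda}$ in absolute value.

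For $\alpha\ne0$, the function $\chi(v)=(-1)^{\langle\alpha,\pi(v)\rangle}$ is a nontrivial character of $\bF$. Choose $i$ with $\tau_i\ne\tau'_i$, and fix all the tuples $X^{(j)}$ with $j\ne i$. Up to a fixed sign, $(-1)^{\langle\alpha,\CB(X,\tau)\rangle}$ is then $\chi(\Chain_u(X^{(i)}))$, where $u=u(i,\tau_i)$. Each $f(X)^{(a)}$ is a forehead map of $X^{(i)}$, and $C$ restricts to a cylinder intersection. The value $\CB(f(X),\tau')$ is a function of $\kappa$ tampered chains whose words $u(a,\tau'_a)$ all differ from $u$. Theorem~\ref{thm:family} gives the bound.
\end{proof}

\section{A Multi-Source Non-Malleable Extractor}\label{sec:nmext}

We now use Theorem~\ref{thm:cb} for both components of Theorem~\ref{thm:compiler}.

\begin{theorem}\label{thm:nmext}
For all integers $\lambda\ge k\ge2$ and $\Delta,b\ge1$, there is an $N_0$ with
\[
\Delta+b\le N_0\le(\Delta+b)\cdot2^{O(k^5\log^2\lambda)}
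\]
such that for every $N\ge N_0$ there is an explicit $(\Delta,\,3kN2^{-\lambda})$-non-malleable extractor $\nmExt:(\bit^N)^k\to\bit^b$.
\end{theorem}

\begin{proof}
Let $c$ and $\Lambda_0$ be as in Theorem~\ref{thm:compiler}. Take a correlation breaker with two bits of advice, output length $\lambda$ and error $2^{-\Lambda_0}$, and fix its advice to $00$. By~\eqref{eq:cyl} it can serve as $\Ext$. Its source length satisfies $\Lambda_0\le\sigma\le\Lambda_0\cdot2^{O(k^5\log^2(2k))}$.

This determines $\Lambda$, and $\sigma\le\Lambda=O(k^2\sigma)$. Take a second correlation breaker with $2\lambda$ bits of advice, output length $b$ and error $2^{-\Lambda}$, and let $N_0$ be its source length. Then $N_0\ge\Lambda\ge\sigma\ge\Delta+b$. The upper bound on $N_0$ follows from $\Lambda_0=O(k\lambda(\Delta+b))$ and $k\le\lambda$. For $N\ge N_0$, let the second correlation breaker ignore the extra bits, and apply Theorem~\ref{thm:compiler}.
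\end{proof}

\begin{corollary}\label{cor:nmext}
Let $k\ge2$ and $0<\gamma<1$ be constants. For all large $N$ there is an explicit $\nmExt:(\bit^N)^k\to\bit^b$, with $b=\lceil N^{1-\gamma}\rceil$, that has the following property. If $X_1,\ldots,X_k$ are independent, each of min-entropy at least $N-N^{1-\gamma}$, and $f$ is a forehead map without fixed points, then
\[
\nmExt(X),\ \nmExt(f(X))\ \approx_\eps\ U_b,\ \nmExt(f(X)),\qquad\text{where }\eps=2^{-2^{\Omega(\sqrt{\log N})}}\;.
\]
In particular, this holds when each tampered source is an arbitrary function of an arbitrary proper subset of the sources.
\end{corollary}

\begin{proof}
Take $\Delta=kb$ and $\lambda=\lfloor2^{\delta\sqrt{\log N}}\rfloor$. If the constant $\delta=\delta(k,\gamma)>0$ is small enough, then $2^{O(k^5\log^2\lambda)}\le N^{\gamma/2}$, so $N_0\le N$ for large $N$. Lemma~\ref{lem:standard} gives error $6kN2^{-\lambda}$.
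\end{proof}

\section{Non-Malleable Secret Sharing Against Overlapping Tampering}\label{sec:nmss}

An \emph{access structure} is a nonempty, upward closed family of nonempty subsets of $[n]$, whose members are called \emph{authorized}. A \emph{secret sharing scheme} consists of a randomized map $\Share:\bit^b\to(\bit^s)^n$ and a reconstruction function $\Rec_T$ for each authorized $T$. We require that $\Rec_T$ always recovers the secret from the shares in $T$, and that the distribution of the shares in any unauthorized set does not depend on the secret. In particular $b\le ns$. On invalid shares, $\Rec_T$ may return $\bot$.

\begin{definition}[Non-malleability against $p$-overlapping tampering]\label{def:nmss}
Let $T$ be authorized. A \emph{$p$-overlapping tampering} is a map from all $n$ shares to the shares in $T$ of the form
\[
F(z)=\sum_DF_D(z_D)\;,
\]
where $D$ ranges over the unauthorized sets of size at most $p$, and the functions $F_D$ are arbitrary. The scheme is \emph{$\eps$-non-malleable} against such tampering if for all $T$ and $F$ there is a distribution $\cD$ on $\bit^b\cup\{\bot,\same\}$ with the following property. For every secret $m$, the variable $\Rec_T(F(\Share(m)))$ is $\eps$-close to a sample from $\cD$ in which $\same$ is replaced by $m$.
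\end{definition}

This covers the adversary who picks an unauthorized set $D_j$ of size at most $p$ for each $j\in T$, and computes the new $j$-th share from the shares in $D_j$.

\begin{theorem}\label{thm:nmss}
Let $1\le p<n$ and $0<\eps\le1/2$. Suppose an access structure on $[n]$ has a secret sharing scheme with $b$-bit secrets and $s$-bit shares. Then it has a scheme with $b$-bit secrets that is $\eps$-non-malleable against $p$-overlapping tampering, with shares of length
\[
n^{p+2}\cdot s\cdot2^{O(p^5\log^2\lambda)},\qquad\text{where }\lambda=\Theta\big(p^6\log(ns/\eps)\big)\;.
\]
Sharing and reconstruction take time polynomial in this length, given oracle access to the original scheme and to a test for authorized sets.
\end{theorem}

\begin{proof}
Let $k=p+1$ and $\lambda=\lceil C_0k^6\log(ns/\eps)\rceil$, where $C_0$ is a large absolute constant. Running the given scheme at most $\lambda+1$ times gives a \emph{base scheme} for secrets of $b+\lambda$ bits, with shares of $s'=(\lambda+1)s$ bits. We may assume that its reconstruction always returns a string.

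\paragraph{Committees.}
A \emph{committee} is a set $B\subseteq[n]$ that either has size $k$, or is authorized and has size less than $k$. Let $\cB$ be the set of committees, so that $|\cB|\le n^k$. No unauthorized set of size at most $p$ contains a committee. Every authorized set $T$ contains one: let $B(T)$ be $T$ itself if $|T|\le k$, and the $k$ smallest elements of $T$ otherwise. Give the committees distinct labels of $\nu=k\lceil\log n\rceil$ bits.

Let $\nmExt$ be the extractor of Theorem~\ref{thm:nmext} with $\Delta=\nu+kns'$, output length $b'=b+2\lambda$, and $N=N_0$. Thus $N\le ns\cdot2^{O(k^5\log^2\lambda)}$. Put $\eps_0=3kN2^{-\lambda}$. Let $C_B\subseteq\cX$ be the set of tuples whose first source begins with the label of $B$. It is a cylinder intersection of density $2^{-\nu}$.

For $y=(y_1,y_2,y_3)\in\bit^b\times\bF_{2^\lambda}\times\bF_{2^\lambda}$, define
\[
\Seal(y,m)=\big(m+y_1,\ y_3+h_{y_2}(m+y_1)\big),\qquad
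\Open(y,(c_1,c_2))=\begin{cases}c_1+y_1&\text{if }c_2=y_3+h_{y_2}(c_1),\\\bot&\text{otherwise.}\end{cases}
\]

\paragraph{The scheme.}
To share $m$, do the following independently for every committee $B$.
\begin{enumerate}
\item Sample $X^B$ uniformly from $C_B$. Give each of its $k$ sources to one member of $B$, by a fixed rule under which every member receives at least one.
\item Compute $y^B=\nmExt(X^B)$ and $c^B=\Seal(y^B,m)$. Share $c^B$ among all $n$ parties with the base scheme.
\end{enumerate}
To reconstruct from $T$, let $B_0=B(T)$. Read the $k$ sources of $B_0$, overwrite the first $\nu$ bits with the label of $B_0$, and call the result $X'$. Reconstruct $c'$ from the base shares for $B_0$ held by $T$. Output $\Open(\nmExt(X'),c')$.

Correctness is clear. For privacy, condition on all the $X^B$. The base shares held by an unauthorized set then have a distribution that does not depend on the $c^B$. Each share has at most $n^k(kN+s')$ bits, which is within the stated bound.

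\paragraph{Non-malleability.}
Fix $T$, $F$ and $m$. From now on $X'$ and $c'$ are computed from the tampered shares. For $\cS\subseteq\cB$, let $H_\cS$ be the result of the following experiment. Share $m$ as above, except that for $B\in\cS$ the string $y^B$ is uniform and independent of everything else. Apply $F$, and output
\[
\Open(y^{B_0},c')\ \text{ if }X'=X^{B_0},\qquad\qquad\Open(\nmExt(X'),c')\ \text{ otherwise.}
\]
If $B_0\notin\cS$, the output is $\Open(\nmExt(X'),c')$ in both cases. In particular, $H_\emptyset$ is the real tampering experiment.

\begin{claim}\label{clm:hybrid}
If $B\notin\cS$ and $B_0\notin\cS$, then $H_\cS\approx_{2\eps_0}H_{\cS\cup\{B\}}$. Here $B=B_0$ is allowed.
\end{claim}
\begin{proof}
Fix all the data of the other committees, and the coins of the base sharing for $B$. Let $O_y(x)$ be the output of the experiment when $X^B=x$ and $y^B$ is set to $y$. The experiment $H_\cS$ outputs $O_{\nmExt(X^B)}(X^B)$. The experiment $H_{\cS\cup\{B\}}$ outputs $O_y(X^B)$ for an independent uniform $y$.

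Fix $y$. The shares now depend on $x$ only through the sources given to the members of $B$. Each set $D$ in Definition~\ref{def:nmss} omits a member of $B$, so $F_D$ ignores a source of $x$. The tampered shares are therefore a forehead map of $x$. As $X'$ is an affine function of them, $X'=f(x)$ for a forehead map $f:\cX\to\cX$. The string $c'$ is determined by at most $ns'$ bits of the tampered shares. By Lemma~\ref{lem:partition}, $\cX$ splits into at most $2^{kns'}$ cylinder intersections $P$ on which $c'$ is constant.

On each $P\cap C_B$, the output $O_y$ is a function of the variable $Y_f$ from Definition~\ref{def:nm}. If $B=B_0$, it is $\Open(y,c')$ when $Y_f=\same$, and $\Open(Y_f,c')$ otherwise. If $B\ne B_0$, then $x$ and $f(x)$ carry different labels. Hence $Y_f=\nmExt(X')$, and since $B_0\notin\cS\cup\{B\}$ the output is $\Open(Y_f,c')$.

Let $\cO$ be a set of outputs, and let $X$ be uniform on $\cX$. Summing Definition~\ref{def:nm} over the sets $P\cap C_B$ gives
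\[
\Big|2^{b'}\Pr[\nmExt(X)=y,\ O_y(X)\in\cO,\ C_B]-\Pr[O_y(X)\in\cO,\ C_B]\Big|\le\eps_0\big(2^{-\nu}+2^{kns'-\Delta}\big)=2\eps_02^{-\nu}\;.
\]
Divide by $\Pr[C_B]=2^{-\nu}$ and average over $y$. The two terms become the probabilities of $\cO$ in the two experiments.
\end{proof}

Adding the committees to $\cS$ one at a time, with $B_0$ last, gives $H_\emptyset\approx_{2n^k\eps_0}H_\cB$.

In $H_\cB$, each $c^B$ is uniform and independent of $y_2^B$, because $(y_1,y_3)\mapsto\Seal(y,m)$ is a bijection for every fixed $y_2$. So the joint distribution of the $X^B$, the $c^B$ and the shares does not depend on $m$, and $y_2^{B_0}$ is independent of all of them. Define $\cD$ by sampling from this distribution, applying $F$, and returning
\[
\begin{cases}
\Open(\nmExt(X'),c')&\text{if }X'\ne X^{B_0},\\
\same&\text{if }X'=X^{B_0}\text{ and }c'=c^{B_0},\\
\bot&\text{if }X'=X^{B_0}\text{ and }c'\ne c^{B_0}.
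\end{cases}
\]
After $\same$ is replaced by $m$, this differs from $H_\cB$ only if the third case occurs and $\Open(y^{B_0},c')\ne\bot$. Writing $c=c^{B_0}$ and $a=y_2^{B_0}$, that requires $c'_2+c_2=h_a(c'_1+c_1)$. This is impossible if $c'_1=c_1$, and otherwise has probability at most $b2^{-\lambda}$ by Lemma~\ref{lem:hash}.

Since $b\le N$, the total error is at most $2n^k\eps_0+b2^{-\lambda}\le7kn^kN2^{-\lambda}$. It remains to check that this is at most $\eps$. We have
\[
\log(7kn^kN/\eps)\le(k+1)\log(ns/\eps)+O(k^5\log^2\lambda)\;.
\]
From $\lambda\ge C_0k^6$ and $\log^2\lambda=O(\lambda^{1/6})$ we get $k^5\log^2\lambda=O(C_0^{-5/6}\lambda)$. So the right-hand side is at most $\lambda$ when $C_0$ is large enough.
\end{proof}

\begin{corollary}\label{cor:nmss}
Let $M\ge nb$ be a security parameter. In each of the following cases there is a scheme for $b$-bit secrets, with share length and running time polynomial in $M$, that is $\eps$-non-malleable against tampering by arbitrary overlapping unauthorized sets.
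\begin{enumerate}
\item $t$-out-of-$n$ sharing, for constant $t\ge2$ and any $n\ge t$, with $\eps=2^{-2^{\sqrt{\log M}}}$.
\item Any access structure on a constant number $n\ge2$ of parties, with the same $\eps$.
\item $n$-out-of-$n$ sharing, for $2\le n\le(\log M)^{1/6}$, with $\eps=2^{-\log^2M}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, apply Theorem~\ref{thm:nmss} with $p=t-1$ to Shamir's scheme~\cite{Sha79}, which has $s=O(b+\log n)$. In the second, take $p=n-1$, and share the secret additively once for each minimal authorized set, so that $s=O(b)$. In both cases $\log^2\lambda=O(\log M)$. In the third, take $p=n-1$ and additive sharing. Then $\lambda=O(\log^3M)$, and both $p^5\log^2\lambda$ and $(p+2)\log n$ are $o(\log M)$.
\end{proof}

\begin{remark}
For constant $n$ and $\eps=2^{-\log^cb}$ with $c$ constant, Theorem~\ref{thm:nmss} gives shares of length $b^{1+o(1)}$. The $n$-out-of-$n$ scheme is in particular a non-malleable code with $n$ blocks, in which each tampered block may depend on any $n-1$ of the original blocks.
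\end{remark}

\section{A Barrier for Large Thresholds}\label{sec:barrier}

Our schemes are efficient only when the coalitions are small. We show that non-malleability alone forces a number-on-forehead lower bound. The analogous statement for leakage resilience appears in~\cite{KMS19}.

\begin{theorem}\label{thm:barrier}
Consider an $n$-out-of-$n$ scheme with $b\ge2$ that is $\eps$-non-malleable against all tampering in which each new share ignores at least one old share. Then every deterministic $n$-player number-on-forehead protocol that computes $\Rec$ communicates at least $\log(1/\eps)-n-1$ bits.
\end{theorem}

\begin{proof}
Fix three distinct secrets $m_0,m_1,m_2$, and let $\phi(z)$ be the indicator of $\Rec(z)=m_2$. For tuples of shares $z^0,z^1$ and $S\subseteq[n]$, let $z^S$ agree with $z^1$ on $S$ and with $z^0$ elsewhere. Define the integer
\[
\partial(z^0,z^1)=\sum_{S\subseteq[n]}(-1)^{n-|S|}\phi(z^S)\;.
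\]
Suppose $\partial$ vanishes identically. Fixing $z^0$ then expresses $\phi(z^1)$ as a linear combination of functions of proper subsets of the shares. By privacy, $\phi$ has the same mean on $\Share(m_0)$ and $\Share(m_2)$, which contradicts correctness. We may thus fix $z^0,z^1$ with $\partial=\partial(z^0,z^1)\ne0$.

Let $C=\bigcap_jC_j$ be a cylinder intersection in the $n$ shares. For $S\subseteq[n]$, let $F_S(z)$ have $j$-th share $z_j^1$ if $j\in S$ and $z\in C_j$, and $z_j^0$ otherwise. Each $F_S$ is an allowed tampering, and
\[
\sum_{S\subseteq[n]}(-1)^{n-|S|}\phi(F_S(z))=\partial\cdot\mathbf 1_C(z)\;,
\]
because when $z\notin C_j$ the terms for $S$ and $S\triangle\{j\}$ cancel. By non-malleability, the means of $\phi\circ F_S$ on $\Share(m_0)$ and on $\Share(m_1)$ are both within $\eps$ of the same number $\Pr[\cD=m_2]$. Hence
\[
\big|\Pr[\Share(m_0)\in C]-\Pr[\Share(m_1)\in C]\big|\le2^{n+1}\eps\;.
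\]
The inputs on which a $c$-bit protocol outputs $m_0$ form a disjoint union of at most $2^c$ cylinder intersections~\cite{BNS92}. If the protocol computes $\Rec$, this gives $1\le2^{c+n+1}\eps$.
\end{proof}

For example, an efficient scheme with $s$-bit shares, $n=\lceil\log^2s\rceil$ parties and error $2^{-2n}$ would give a superlogarithmic lower bound for a polynomial-time computable function with a superlogarithmic number of players. To our knowledge no such bound is known. The theorem does not rule out error $2^{-N^{\Omega(1)}}$, or lower entropy requirements, for a constant number of sources. We leave both open.

\end{document}
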